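\documentclass[12pt]{article}

\title{Short Proofs of Dorais's Results on Compact Countable Second-Countable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}[lemma]

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cat}{{{}^\frown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
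\newcommand{\SADS}{\ensuremath{\mathsf{SADS}}}
\newcommand{\Bnd}[1]{\ensuremath{\mathsf{B}{#1}}}

\begin{document}

\maketitle

\begin{abstract}\noindent
  Dorais proved that, for countable second-countable spaces, the finiteness of compact discrete spaces is equivalent to \ACA\ and the compactness of the product of two compact spaces is unprovable in \WKL.
  We derive both results from one elementary lemma.
  For products, we replace Dorais's construction from a \(1\)-generic function by a one-line definition, applied to a linear order and to its reverse.
  The verification takes place in \RCA\ and shows that the product theorem implies the stable ascending/descending sequence principle.
\end{abstract}

\section{Introduction}

Reverse mathematics asks which set existence axioms a given theorem requires.
Much of general topology lies beyond its usual language of second-order arithmetic, but Dorais~\cite{Dorais11} showed how to treat spaces with countably many points and a countable base.
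His main finding is that compactness for these spaces loses some of its most familiar properties below \ACA.
We reprove the two results announced in his abstract, in the stronger forms that he establishes in the body of his paper.
\begin{itemize}
\item Over \RCA, each of the statements ``every compact discrete space is finite'' and ``every compact space is sequentially compact'' is equivalent to \ACA.
  The same holds with ``effectively compact'' in place of ``compact.''
  (Proposition~\ref{P:ACA} and Example~\ref{E:Discrete}.)
\item Some \(\omega\)-model of \WKL\ contains two compact discrete spaces whose product is not compact.
  So neither \RCA\ nor \WKL\ proves the Tychonoff Theorem for two factors, even with full induction.
  (Example~\ref{E:Product} and Proposition~\ref{P:Model}.)
\end{itemize}

Dorais obtains the first result from hypersimple sets~\cite[Example~5.4]{Dorais11}.
Shafer, in the paper which settled Dorais's separate problem on order topologies, found a more direct proof~\cite[Proposition~3.10]{Shafer20}.
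In his space, an index for a finite neighborhood of \(x\) reveals whether \(x\) belongs to a given enumerable set.
The base consists of three kinds of sets, its intersection function is defined in six cases, and the finite cover relation is left to the reader.
Our Example~\ref{E:Discrete} keeps Shafer's coding idea, with neighborhoods close to the subbasic sets that Benham, DeLapo, Dzhafarov, Solomon, and Villano~\cite[Section~3]{BDDSV24} use to study effective discreteness.
What we gain here is a shorter verification, with one kind of basic set and one formula for intersections.

The larger simplification concerns the second result, for which the only earlier proof we know is the original one~\cite[Example~8.8]{Dorais11}.
That proof generates two spaces from subbases defined by approximations to a \(1\)-generic function.
It handles finite intersections of subbasic sets by a combinatorial claim about generics and sequences of finite sets, and it uses the bounding scheme \Bnd{\Sigma^0_2} throughout.
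We keep Dorais's plan: every cover of a factor has a cofinite member, while some cover of the product meets the diagonal only in finite sets.
However, we read the two bases directly off a linear order and its reverse.
Subbases, genericity, and \Bnd{\Sigma^0_2} then all disappear.
Compactness comes from taking a least element, discreteness from taking a greatest element, and the failure for the product from the fact that no number lies on both sides of \(x+y.\)

The linear orders we need are not new.
Computable examples go back to Tennenbaum and Denisov, and Hirschfeldt and Shore~\cite{HirschfeldtShore07} showed that \WKL\ does not rule them out.
We do not rely on these results, since Cantor's diagonal argument produces such an order in a few lines.
Comparing a linear order with the usual order of \(\N\) is also a familiar device; it appears in~\cite{HirschfeldtShore07} and in connection with products of well-quasi-orders (see~\cite{Towsner20}).

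We follow Simpson~\cite{Simpson09} for the systems \RCA, \WKL, and \ACA.

\paragraph{Conventions.}
A subset of \(\N\) is \emph{finite} if it is bounded and \emph{cofinite} if its complement is bounded.
As in~\cite{Dorais11}, an \emph{enumerable set} \(A\) is given by a sequence \(a_0 \subseteq a_1 \subseteq \cdots\) of coded finite sets, and \(x \in A\) means that \(x \in a_n\) for some \(n.\)
Over \RCA, arithmetic comprehension is equivalent to the assertion that every enumerable set exists as a set~\cite[Lemma~III.1.3]{Simpson09}.

\section{Countable Second-Countable Spaces}

The first two definitions recall Dorais's framework.

\begin{definition}[\RCA]
  A \emph{countable second-countable space}, or simply a \emph{space}, consists of a set \(X \subseteq \N,\) a sequence \(\seq{U_i}_{i \in I}\) of \emph{basic} subsets which covers \(X,\) and a function \(k:X \times I \times I \to I\) such that \(x \in U_{k(x,i,j)} \subseteq U_i \cap U_j\) whenever \(x \in U_i \cap U_j.\)
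  The \emph{product} of two spaces has the rectangles \(U_i \times V_j\) as its basic sets, with \(k\) computed coordinatewise.
\end{definition}

\begin{definition}[\RCA]
  A space \(X\) with basic sets \(\seq{U_i}_{i \in I}\) is:
  \begin{itemize}
  \item \emph{discrete} if every singleton is a basic set;
  \item \emph{compact} if every enumerable \(A \subseteq I\) with \(X = \bigcup_{i \in A} U_i\) has a finite subset \(a\) with \(X = \bigcup_{i \in a} U_i;\)
  \item \emph{effectively compact} if it is compact and the finite \(a \subseteq I\) with \(X = \bigcup_{i \in a} U_i\) form a set, the \emph{finite cover relation};
  \item \emph{sequentially compact} if every sequence in \(X\) has an \emph{accumulation point}, that is, a point each of whose basic neighborhoods is visited infinitely often.
  \end{itemize}
\end{definition}

All of our examples are instances of the next lemma.
One should think of \(U_{x,s}\) as the \(s\)-th neighborhood of \(x.\)

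\begin{lemma}[\RCA]\label{L:Nested}
  Let \(\seq{U_{x,s}}_{x,s \in \N}\) be subsets of \(\N\) such that \(x \in U_{x,s}\) and
  \begin{equation}\label{Eq:Nested}
    U_{z,t} \subseteq U_{x,s} \quad\text{whenever } z \in U_{x,s} \text{ and } t \geq s. \tag{\(*\)}
  \end{equation}
  Then these are the basic sets of a space on \(\N.\)
  This space is compact provided that for every \(g:\N\to\N\) some \(U_{z,g(z)}\) is cofinite.
\end{lemma}

\begin{proof}
  By~\eqref{Eq:Nested}, we can take \(k(z,\seq{x,s},\seq{y,t}) = \seq{z,\max(s,t)}.\)

  Given an enumerable cover, search through it to find, for each \(z,\) a member \(U_{h(z),g(z)}\) containing \(z.\)
  This member includes \(U_{z,g(z)}\) by~\eqref{Eq:Nested}.
  So some member of the cover includes a final segment \([b,\infty).\)
  Adding the members \(U_{h(z),g(z)}\) for \(z < b\) gives a finite subcover.
\end{proof}

\section{Discrete Spaces}

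The positive half of the first result is the textbook argument.

\begin{proposition}[\ACA]\label{P:ACA}
  Every compact space is sequentially compact, and every compact discrete space is finite.
\end{proposition}

\begin{proof}
  If a sequence has no accumulation point, then the basic sets which it visits only finitely often cover the space.
  Their indices form a set by arithmetic comprehension.
  The sequence eventually leaves any finite union of these basic sets, so the space is not compact.
  For the second assertion, observe that the increasing enumeration of an infinite discrete space has no accumulation point.
\end{proof}

\noindent
The last observation needs only \RCA.
Hence the following example reverses both assertions, even when they are restricted to effectively compact spaces.

\begin{example}\label{E:Discrete}
  \emph{An effectively compact discrete space on \(\N\) from a failure of arithmetic comprehension.}

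  Work in \RCA, and let \(A = \seq{a_n}_{n=0}^\infty\) be an enumerable set which does not exist as a set.
  Put
  \[U_{x,s} = \set{x} \cup \set{n > x : x \in a_n \setminus a_s}.\]
  These sets shrink as \(s\) grows, which gives~\eqref{Eq:Nested} for \(z = x.\)
  For any other \(z \in U_{x,s}\) we have \(U_{z,t} \subseteq [z,\infty) \subseteq U_{x,s}.\)
  So Lemma~\ref{L:Nested} applies.

  The space is discrete, since \(U_{x,s} = \set{x}\) when \(x \notin A\) and also when \(x \in a_s.\)

  It is compact.
  Given \(g,\) the set \(\set{z : z \in a_{g(z)}}\) exists and therefore is not all of \(A.\)
  For \(z \in A \setminus a_{g(z)},\) the set \(U_{z,g(z)}\) is cofinite.

  Finally, given finitely many indices \(\seq{x,s},\) let \(b\) be the least number exceeding all their first coordinates.
  Any of the corresponding basic sets which contains \(b\) includes \([b,\infty).\)
  So these sets cover \(\N\) exactly when they cover \(\set{0,\dots,b},\) and the finite cover relation exists by \(\Delta^0_1\) comprehension.
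\end{example}

\section{The Tychonoff Theorem}

Our counterexample for products starts from a failure of the following principle of Hirschfeldt and Shore~\cite{HirschfeldtShore07}.

\begin{definition}[\RCA]
  A linear order is \emph{stable} if each element has finitely many predecessors or finitely many successors.
  The principle \SADS\ says that every infinite stable linear order has an infinite strictly ascending or strictly descending sequence.
\end{definition}

\begin{example}\label{E:Product}
  \emph{Two compact discrete spaces with a noncompact product from a failure of \SADS.}

  Work in \RCA, and let \(\prec\) be a counterexample to \SADS.
  We may assume that its field is \(\N.\)
  Every function \(\N\to\N\) then has a \(\prec\)-least and a \(\prec\)-greatest value, for otherwise repeated search would produce a descending or an ascending sequence.

  Let \(m(x,s)\) be the \(\prec\)-greatest of the numbers \(x,x+1,\dots,x+s,\) and put
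  \[U_{x,s} = \set{x} \cup \set{n > x : m(x,s) \prec n}.\]
  These sets shrink as \(s\) grows, which gives~\eqref{Eq:Nested} for \(z = x.\)
  For any other \(z \in U_{x,s},\) each \(n \in U_{z,t}\) satisfies \(x < z \leq n\) and \(m(x,s) \prec z \preceq n.\)
  So Lemma~\ref{L:Nested} gives a space \(X.\)

  \begin{claim}[\RCA]
    The space \(X\) is discrete and compact.
  \end{claim}

  \begin{proof}
    Given \(x,\) choose \(s\) to make \(x+s\) as \(\prec\)-large as possible.
    Then \(U_{x,s} = \set{x}.\)

    Given \(g,\) choose \(z\) to make \(m(z,g(z))\) as \(\prec\)-small as possible.
    Since \(m(x,g(x)) \geq x\) for all \(x,\) this least value has infinitely many \(\prec\)-successors.
    By stability it has finitely many \(\prec\)-predecessors, so \(U_{z,g(z)}\) is cofinite.
  \end{proof}

  \noindent
  The reverse of \(\prec\) is also a counterexample to \SADS.
  The same definition therefore turns it into a compact discrete space \(Y,\) with basic sets \(V_{y,t}.\)

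  \begin{claim}[\RCA]
    The product \(X \times Y\) is not compact.
  \end{claim}

  \begin{proof}
    Cover each point \(\seq{x,y}\) by the rectangle \(U_{x,y} \times V_{y,x}.\)
    If this rectangle contained \(\seq{n,n}\) with \(n \notin \set{x,y},\) then the first factor would give \(x+y \prec n\) and the second would give \(n \prec y+x.\)
    So any finitely many of these rectangles miss \(\seq{n,n}\) for all large \(n.\)
  \end{proof}
\end{example}

It remains to find such an order in a model of \WKL.
We use two standard facts, which are also behind Dorais's model.
First, by the low basis theorem~\cite{JockuschSoare72}, there are a set \(Z\) with \(Z' \equiv_T \varnothing'\) and an \(\omega\)-model \(M\) of \WKL\ consisting of \(Z\)-computable sets; see~\cite[Section~VIII.2]{Simpson09}.
Second, by the limit lemma~\cite{Shoenfield59}, every \(\varnothing'\)-computable binary sequence is the pointwise limit of a uniformly computable sequence of binary sequences.
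The proof below relativizes the known fact that the limit of a computable sequence of rationals need not be computably approximable from either side (see~\cite{AWZ00}).

\begin{proposition}\label{P:Model}
  The principle \SADS\ fails in \(M.\)
\end{proposition}

\begin{proof}
  Effectively list the \(Z\)-computably enumerable subsets of \(\Q\cap[0,1]\) as \(W_0,W_1,\dots,\) and let \(\beta_{2e} = \sup W_e\) and \(\beta_{2e+1} = \inf W_e,\) taken in \([0,1].\)
  For rational \(r,\) the conditions \(\beta_{2e} > r\) and \(\beta_{2e+1} < r\) are \(\Sigma^0_1\) relative to \(Z,\) so \(\varnothing'\) decides them uniformly.

  We diagonalize against the \(\beta_j\) by a real \(\alpha = \sum_j d_j 3^{-j-1}\) with digits \(d_j \in \set{0,2}.\)
  The digits before \(d_j\) confine \(\alpha\) to an interval of length \(3^{-j};\) let \(r\) be its midpoint.
  One question to \(\varnothing'\) tells us either that \(\beta_j \geq r\) or that \(\beta_j \leq r.\)
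  In the first case set \(d_j = 0,\) so that \(\alpha < r,\) and in the second set \(d_j = 2,\) so that \(\alpha > r.\)
  Thus \(\alpha\) differs from every \(\beta_j.\)
  In particular \(\alpha\) is irrational, since each rational singleton in \([0,1]\) is some \(W_e.\)

  By the limit lemma, \(d_j = \lim_n d_{j,n}\) for a computable array \(d_{j,n} \in \set{0,2}.\)
  The rationals \(q_n = \sum_{j<n} d_{j,n}3^{-j-1} + 3^{-n-1}\) lie in \([0,1]\) and converge to \(\alpha.\)
  They are distinct because \(q_n\) has reduced denominator \(3^{n+1}.\)
  Let \(m \prec n\) mean \(q_m < q_n.\)
  This linear order is computable, so it belongs to \(M.\)
  It is stable because no \(q_m\) equals the limit \(\alpha.\)
  If \(\seq{n_i}_{i=0}^\infty\) were an ascending or descending sequence in \(M,\) then \(\alpha\) would be the supremum or infimum of \(\set{q_{n_i} : i \in \N},\) which is one of the sets \(W_e.\)
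\end{proof}

\noindent
This completes the proof of both results.

Dorais also states his product example within arithmetic, assuming \Bnd{\Sigma^0_2} and a \(\Delta^0_2\)-definable \(1\)-generic function.
Only for the sake of comparison, we check that Example~\ref{E:Product} covers this version too.
His hypothesis is that some sequence of functions \(f_n:\N\to\set{0,1}\) has a pointwise limit \(f,\) which need not exist as a set, with the following property: for every enumerable set \(D\) of binary strings, some initial segment of \(f\) either lies in \(D\) or has no extension in \(D.\)

\begin{proposition}[\RCA\ + \Bnd{\Sigma^0_2}]\label{P:Generic}
  If there is a \(\Delta^0_2\)-definable \(1\)-generic function, then \SADS\ fails.
\end{proposition}

\begin{proof}
  Let \(g_n = (f_n\res n)\cat 1000\cdots,\) and let \(m \prec n\) mean \(g_m \lex g_n.\)
  By \Bnd{\Sigma^0_2}, for each \(\ell\) we have \(g_n\res\ell = f\res\ell\) for all large \(n.\)
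  By genericity, \(f\) takes both values infinitely often.
  So \(f\) differs from every \(g_m,\) and \(\prec\) is stable.

  Suppose \(n_0 \prec n_1 \prec \cdots.\)
  For each \(\ell,\) the strings \(g_{n_i}\res\ell\) are lexicographically nondecreasing and eventually equal to \(f\res\ell.\)
  Hence
  \[D = \set{\sigma : \sigma \lex f\res|\sigma|} = \set{\sigma : (\exists i)(\sigma \lex g_{n_i}\res|\sigma|)}\]
  is enumerable.
  It contains no initial segment of \(f,\) yet it contains \((f\res j)\cat 0\) for each of the infinitely many \(j\) with \(f(j) = 1.\)
  This contradicts genericity.
  Descending sequences are excluded symmetrically.
\end{proof}

\section{Conclusion}

Examples~\ref{E:Discrete} and~\ref{E:Product} are compact for the same reason: each point has a neighborhood which isolates it, but every function choosing a neighborhood for each point chooses a cofinite one somewhere.

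Since Example~\ref{E:Product} needs nothing beyond \RCA, it also gives a lower bound.
Over \RCA, the statement that the product of two compact spaces is compact implies \SADS, even when restricted to discrete spaces.
We do not know whether this bound is sharp.

\begin{question}
  Is the Tychonoff Theorem for two countable second-countable spaces provable in \(\RCA + \SADS\)?
\end{question}

\noindent
Dorais~\cite[Section~10]{Dorais11} asked the same about \(\mathsf{SRT}^2_2,\) which implies \SADS~\cite{HirschfeldtShore07}, so a positive answer would settle his question as well.

\end{document}
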